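# Axion Dark Matter and Domain Walls in Models of String Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axions amplified during dilaton-driven inflation have been proposed as dark matter, with a periodic potential cutting off the energy of large fluctuations. We prove a lower bound on this energy. It holds for any causal evolution that respects the periodicity and contains no axion strings. For large fluctuations the number of domain walls per horizon is at least proportional to the primordial amplitude on the horizon scale. With a red spectrum this number keeps growing, so the walls cannot reach the usual scaling regime. For the QCD axion with large fluctuations, the closure bound $\psi_0\lesssim10^{12}$ GeV is replaced by $\psi_0\lesssim300$ GeV, which excludes the scenario.

&nbsp;

We study axions produced from vacuum fluctuations in the pre-big-bang scenario [1], where a poorly known string phase connects dilaton-driven inflation (DDI) to radiation domination (RD). Brustein and Hadad [2, 3] proposed these particles as dark matter in two regimes. Small fluctuations give a nonthermal spectrum. Large fluctuations arise for the model independent axion, whose spectrum is red. In that case they argued, following Kofman and Linde [4], that the periodic potential cuts off the energy and leaves the standard bound $\psi_0\lesssim10^{12}$ GeV on the decay constant. The effect of topological defects was left open in [3].

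Linde and Lyth [5] pointed out that large inflationary fluctuations of an axion produce domain walls, and it was noted in [6] that the number of populated minima grows with the amplitude. Simulations with scale invariant initial data find that walls survive a biased initial distribution [7] and approach scaling, with about one wall per horizon [8]. The most recent study of fluctuations covering many minima [9] also describes the network by a scaling regime. A wall problem for the model of [2] could be anticipated from these works, which appeal to causality in the spirit of Kibble [10]. To our knowledge, however, they give no bound on what the nonlinear evolution can do. We derive such a bound from the quantum state. It shows that one wall per horizon is an underestimate, by a factor that grows with the amplitude.

The axion angle $\theta=\psi/\psi_0$ has period $2\pi$ and lives on a flat FRW background with scale factor $a$. During DDI, at conformal times $\eta\le\eta_S<0$, it is a free field with action $\frac12\int d\eta\,d^3y\,s^2[\theta'^2-(\nabla\theta)^2]$, where $s=C|\eta|^{1/2-\nu}$. Its vacuum modes are
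$$u_k=\frac{\sqrt\pi}{2C}\,|\eta|^\nu H^{(1)}_\nu(k|\eta|).$$
Outside the horizon $|u_k|^2$ freezes at the value $P(k)$, with
$$P(k)=\frac{4^{\nu-1}\Gamma(\nu)^2}{\pi C^2}\,k^{-2\nu},\qquad \delta^2(k)\equiv\frac{k^3P(k)}{2\pi^2}\propto k^x,\qquad x=3-2\nu. \tag{1}$$
We take $1<\nu<2$. This covers both examples of [2], namely $x=2/3$ and the model independent axion with $\nu=\sqrt3$ [11]. It also covers a massless axion in de Sitter inflation, for which $\nu=3/2$. The homogeneous value of $\theta$ and the state of the other fields are arbitrary. For $x\le0$ a long wavelength cutoff is understood. It drops out because the integral (7) below converges at small $k$.

Let $\theta(\mathbf y)$ denote the Heisenberg field at some time $\eta>\eta_S$, averaged over a short distance. These equal-time operators commute, so they have a joint probability distribution. We make three assumptions about the evolution after $\eta_S$.

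(a) There are no axion strings, so $\theta(\mathbf y)$ is a single valued real field.

(b) $\theta(\mathbf y)$ is determined by the fields at $\eta_S$ in a ball of comoving radius $r$ around $\mathbf y$.

(c) Adding $2\pi n$, with $n$ an integer, to $\theta$ throughout this ball at $\eta_S$ adds $2\pi n$ to $\theta(\mathbf y)$. Here $\theta'$ and all other fields are held fixed.

Assumption (b) is causality, with $r$ the elapsed conformal time plus the averaging length. Assumption (c) says that $\theta$ is an angle. The string phase, the shape and time dependence of the potential, and the couplings to the plasma are otherwise arbitrary. As in [2], the metric is a fixed background. We fix $R>r+|\eta_S|$ and write $\delta=\delta(1/R)$. At late times $R$ can be taken to be the comoving horizon, $R\simeq\eta$.

Let $w$ be any function satisfying $w(\theta+2\pi)=w(\theta)+1$. Put $\ell=5R$, take a cube of side $K\ell$, made of $M=K^3$ cells, and define
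$$N=\frac1{M\ell^2}\int_{\rm cube}|\nabla w(\theta(\mathbf y))|\,d^3y. \tag{2}$$
If $w$ is a step function which jumps at the maximum of the potential, then $N/\ell$ is the wall area per unit comoving volume. Our main result is that, with
$$p=\frac{c_\nu}{\delta},\qquad c_\nu^2=\frac{8\,(14/9)^{\nu-1}}{\sin^2\pi\nu}, \tag{3}$$
every evolution obeying (a)–(c) satisfies
$$\begin{aligned}
i)\quad&\langle N\rangle\ge\tfrac18\,e^{-\pi p^2/2},\\
ii)\quad&\langle N\rangle\ge\frac{(1-p)^2}{4p}\quad\text{if }p<1,\\
iii)\quad&{\rm Prob}(N\le t)\le\left[e\,p\,(1+2t)\right]^M\quad\text{for all }t>0.
\end{aligned}\tag{4}$$

The idea is to shift the axion by one period in a single causal region. The late time field then shifts by exactly one period there, whatever the dynamics. If the fluctuations are large the state hardly changes, so the field cannot have settled in the same minimum in neighbouring regions. Local shifts of this kind are familiar from proofs of the Mermin–Wagner theorem [12]. The proof of (4) has three steps.

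First, we construct the shift. For a real smooth function $b(\mathbf y)$ of compact support, define $h$ by its Fourier transform,
$$\hat h(\eta,\mathbf k)=2\pi\,\hat b(\mathbf k)\,T(k|\eta|),\qquad T(z)=\Gamma(1-\nu)\,(z/2)^\nu J_{-\nu}(z). \tag{5}$$
This solves the DDI equation $h''+2(s'/s)h'-\nabla^2h=0$. The function $T$ is even and entire, with $T(0)=1$. Both $T$ and $dT/dz$ are bounded by a power of $1+|z|$ times $e^{|{\rm Im}\,z|}$.

The Paley–Wiener–Schwartz theorem [13] states that an entire function of $\mathbf k$, bounded by a polynomial times $e^{L|{\rm Im}\,\mathbf k|}$, is the transform of a distribution supported in $|\mathbf y|\le L$. Since $|{\rm Im}\sqrt{\mathbf k\cdot\mathbf k}|\le|{\rm Im}\,\mathbf k|$, it applies to $T(k|\eta|)$ and to its time derivative with $L=|\eta|$. These two distributions have integrals $1$ and $0$. Therefore, if $b$ equals an integer $n$ on a ball of radius larger than $r+|\eta_S|$, then at $\eta_S$ we have $h=2\pi n$ and $h'=0$ on the concentric ball of radius $r$.

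The charge
$$Q=\int d^3y\,s^2(h\theta'-h'\theta),$$
which is conserved during DDI, generates the displacement $(\theta,\theta')\to(\theta+h,\theta'+h')$. By (b) and (c), the late time field at the centre of the ball obeys
$$e^{iQ}\,\theta(\mathbf y)\,e^{-iQ}=\theta(\mathbf y)+2\pi n. \tag{6}$$

Since $Q$ is linear in the free field, its distribution is Gaussian. The Wronskian of $J_{-\nu}$ and $H^{(1)}_\nu$ has modulus $2/\pi z$. Together with $\Gamma(\nu)\Gamma(1-\nu)=\pi/\sin\pi\nu$, this gives
$$\left|s^2(T\,\partial_\eta u_k-u_k\,\partial_\eta T)\right|^2=\frac{C^2\,\Gamma(1-\nu)^2k^{2\nu}}{4^\nu\pi}=\frac1{4\sin^2(\pi\nu)\,P(k)},$$
and hence
$${\rm Var}\,Q=\frac{\pi^2}{\sin^2\pi\nu}\int\frac{d^3k}{(2\pi)^3}\,\frac{|\hat b(\mathbf k)|^2}{P(k)}. \tag{7}$$
Large field fluctuations thus imply a sharply defined charge. Eq. (7) is exact for all modes, including those still inside the horizon at $\eta_S$, so no knowledge of the string phase spectrum is needed.

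We choose $b(\mathbf y)=B(|\mathbf y|/R)$, where $B=1$ for $\xi\le1$, $B=0$ for $\xi\ge4$, and
$$B(\xi)=\frac{(4-\xi)^2(5\xi-2)}{27\,\xi},\qquad 1\le\xi\le4.$$
This profile has a continuous first derivative. Smoothing $b$ over a length smaller than $R-r-|\eta_S|$ preserves (6) and does not increase (7). Let $I_\mu=\int d^3k\,(2\pi)^{-3}k^{2\mu}|\hat B|^2$. Elementary integration gives
$$I_1=4\pi\int_1^4\xi^2B'^2\,d\xi=8\pi,\qquad I_2=4\pi\int_1^4[(\xi B)'']^2\,d\xi=\frac{112\pi}9.$$
By Hölder's inequality, $I_\nu\le I_1^{2-\nu}I_2^{\nu-1}=8\pi(14/9)^{\nu-1}$. Inserting (1) in (7) we obtain
$${\rm Var}\,Q=\frac{I_\nu}{2\delta^2\sin^2\pi\nu}\le\frac{\pi p^2}2. \tag{8}$$

Second, we need an uncertainty relation. It is of a type known from entropic inequalities and covariant phase estimation [14], and we include its proof. Let $X=(X_1,\dots,X_M)$ and $Q=(Q_1,\dots,Q_M)$ each be a set of commuting observables, with
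$$e^{in\cdot Q}Xe^{-in\cdot Q}=X+n\qquad\text{for all }n\in\mathbb Z^M.$$
Suppose that $Q$ has a Gaussian density $f$, with covariance $\Sigma$, in the state $\Psi$. A mixed state is first purified. Then every half-open unit cube $D$ satisfies
$${\rm Prob}(X\in D)\le(2/\pi)^{M/2}\sqrt{\det\Sigma}. \tag{9}$$

To see this, let $\Pi$ project on $X\in D$ and put $\Phi=\Pi\Psi/\|\Pi\Psi\|$, so that the probability is $|\langle\Phi|\Psi\rangle|^2$. The vectors $e^{-in\cdot Q}\Phi$ have $X$ in the disjoint cubes $D+n$, and so they are orthogonal. All nonzero Fourier modes of the distribution of $Q$ mod $2\pi$ therefore vanish in the state $\Phi$, which means that this distribution is uniform. In the state $\Psi$ its density is $G(q)=\sum_nf(q+2\pi n)$. The Cauchy–Schwarz inequality gives
$$\begin{aligned}
|\langle\Phi|\Psi\rangle|^2&\le\langle\Phi|G^{1/2}(Q)|\Phi\rangle\,\langle\Psi|G^{-1/2}(Q)|\Psi\rangle\\
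&=\frac1{(2\pi)^M}\Big(\int_{[0,2\pi]^M}\sqrt G\Big)^2\le\frac1{(2\pi)^M}\Big(\int_{\mathbb R^M}\sqrt f\Big)^2,
\end{aligned}$$
where the last step uses subadditivity of the square root. The last integral equals $(8\pi)^{M/4}(\det\Sigma)^{1/4}$, which proves (9).

Third, we count windings. Draw $K^2$ lines through the cube, parallel to the first axis, on a square grid with spacing $\ell$ and transverse offset $\tau\in[0,\ell)^2$. Mark $K+1$ points on each line at intervals $\ell$. This defines $M$ links. Let $X_j$ be the change of $w(\theta)$ along link $j$. The integral of $|\nabla w|$ along a link is at least $|X_j|$, so
$$N\ge\int\frac{d^2\tau}{\ell^2}\,\frac1M\sum_j|X_j|. \tag{10}$$

Let $Q_j$ be the charge built from $b$ centred at the end point of link $j$. Since $\ell=5R$ and $b$ vanishes beyond $4R$, eq. (6) shows that $e^{iQ_j}$ raises $w$ by one at that point and leaves it unchanged at every other marked point. The $Q_j$ commute, because all the solutions (5) share the same real time dependence. The determinant of their covariance is at most the product of its diagonal entries, so by (8) it is at most $(\pi p^2/2)^M$.

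Conjugation by $e^{in\cdot Q}$ sends $X$ to $X+An$, where $A$ is a triangular integer matrix with unit diagonal. The charges $(A^T)^{-1}Q$ therefore satisfy the hypothesis of (9), and their covariance has the same determinant. Applying (9) to all links, and also to a single link with its own charge, we find
$${\rm Prob}(X\in D)\le p^M,\qquad{\rm Prob}(X_j\in[\alpha,\alpha+1))\le p\quad\text{for all }\alpha. \tag{11}$$

The three bounds now follow. For $i)$, let $\Pi$ project on $X_j\in[-\frac12,\frac12)$, and put $\epsilon=\langle1-\Pi\rangle$ and $U=e^{iQ_j}$. Then $\Pi U\Pi=0$, so $U=(1-\Pi)U+\Pi U(1-\Pi)$ and $|\langle U\rangle|\le2\sqrt\epsilon$. On the other hand $|\langle U\rangle|=e^{-{\rm Var}\,Q_j/2}$. Hence $\langle|X_j|\rangle\ge\epsilon/2\ge e^{-\pi p^2/2}/8$, and (10) gives $i)$.

For $ii)$, the interval $(-t,t)$ is covered by at most $2t+1$ unit intervals. By (11),
$$\langle|X_j|\rangle=\int_0^\infty{\rm Prob}(|X_j|\ge t)\,dt\ge\int_0^{(1-p)/2p}[1-p(2t+1)]\,dt=\frac{(1-p)^2}{4p}.$$

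For $iii)$, we sum (11) over unit cubes centred on integer points. For $\lambda>0$ this gives
$$\big\langle e^{-\lambda\sum_j|X_j|}\big\rangle\le p^M\Big(1+2\sum_{n\ge1}e^{-\lambda(n-1/2)}\Big)^M\le\Big[p\Big(1+\frac2\lambda\Big)\Big]^M.$$
By (10) and convexity of the exponential, $\langle e^{-\lambda MN}\rangle$ obeys the same bound. Markov's inequality with $\lambda=1/t$ gives $iii)$. This completes the proof of (4).

To convert (4) into a bound on energy we use, as is usual for amplified fluctuations, the classical energy of the averaged field. The bounds come only from net windings between points a distance $\ell$ apart, and are the same for any short averaging length. Let $V(\theta)\ge0$ be the potential at time $\eta$, minimized over any other fields. Choose
$$w(\theta)=\frac{\psi_0}\sigma\int_0^\theta\sqrt{2V}\,d\theta,\qquad\sigma=\psi_0\int_0^{2\pi}\sqrt{2V}\,d\theta,$$
so that $\sigma$ is the wall tension. Bogomolny's inequality [15] reads $\psi_0^2(\nabla\theta)^2/2a^2+V\ge\sigma|\nabla w|/a$. The energy density averaged over the cube therefore satisfies
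$$\bar\rho\ge\frac{\sigma N}{5aR}. \tag{12}$$
No thin wall approximation is involved. The cutoff argument limits the height of $V$, but it does not limit the area $N$ over which the field climbs the barrier.

We first apply these results to small fluctuations, for which $i)$ is the relevant bound. For $x=0$ the amplitude $\delta$ is constant, so the mean wall area never falls below a fixed fraction of the scaling value, whatever the initial misalignment. This proves, for periodic potentials, the stability against population bias that was seen numerically for a double well in [7]. For $x>0$ the amplitude decreases with $R$, and the bound decays as $\exp(-{\rm const}\cdot R^x)$. It is negligible when $\delta\ll1$, so it does not constrain the hot and cold dark matter example of [2]. For $x<0$ the amplitude increases with $R$, and small fluctuations eventually become large if DDI lasted long enough.

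We next consider large fluctuations of the model independent axion. Here $\nu=\sqrt3$, $c_\nu<4.5$, and $\delta\propto R^{\sqrt3-3/2}\simeq R^{0.23}$. For $\delta\ge100$, bounds $ii)$ and $iii)$ give
$$\langle N\rangle\ge\frac\delta{20},\qquad{\rm Prob}\Big(N\le\frac\delta{50}\Big)\le0.62^M. \tag{13}$$
During RD we have $aR\simeq1/H$. Except with this exponentially small probability, (12) then gives $\bar\rho\ge\sigma H\delta/250$. The ratio $\bar\rho/\sigma H$, which is constant in the scaling regime, is bounded below by a quantity growing as $\eta^{0.23}$.

The linear dependence on $\delta$ is the best possible under (a)–(c). A field that stays massless obeys these assumptions, and its long wavelength modes evolve during RD as $\sin(k\eta)/k\eta$. Then
$$\langle(\nabla\theta)^2\rangle\simeq\frac{\delta^2}{R^2}\int_0^\infty z^{x-1}\sin^2z\,dz\simeq1.84\,\frac{\delta^2}{R^2},$$
so $\langle N\rangle\le1.1\,\delta$ for $w=\theta/2\pi$. The constant in (13) is thus within a factor of 22 of the optimal one. We do not prove a matching upper bound for a massive field.

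Suppose now that this field is the QCD axion, with the cosine potential of [2]. Then $\sigma=8m_a\psi_0^2$, and $m_a\psi_0=5.7\times10^{-3}\,{\rm GeV}^2$ [16]. We evaluate (12) at matter–radiation equality, the time at which closure is imposed in [2]. There $H=2.3\times10^{-37}$ GeV and $aRH=1.17$. The observable universe contains a cube with $M>10^4$, so the exceptional probability in (13) is negligible. With $M_p=2.4\times10^{18}$ GeV and $\delta_{eq}\ge100$ we obtain
$$\Omega_a=\frac{\bar\rho}{3M_p^2H^2}\ge\frac{\psi_0\,\delta_{eq}}{3\times10^4\ {\rm GeV}}. \tag{14}$$

The comoving horizon grows by a factor larger than $10^9$ between $T\simeq1$ GeV, when the potential turns on, and equality. Hence $\delta_{eq}\ge100\,\delta_{QCD}$. The scenario of [2, 3] has $\delta_{QCD}\gg1$, and $\delta_{QCD}\ge1$ is enough for (14) to apply. The assumed background is consistent only if $\Omega_a<1$, which requires
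$$\psi_0\lesssim\frac{300\ {\rm GeV}}{\delta_{QCD}}. \tag{15}$$
This is more than nine orders of magnitude stronger than $\psi_0\lesssim10^{12}$ GeV, and far below the astrophysical limit $\psi_0\gtrsim10^8$ GeV [17]. The two remedies discussed in [3] do not help. Lowering $\psi_0$ within the allowed range cannot satisfy (15). Entropy production before nucleosynthesis dilutes coherent oscillations, but leaves the form of (14) unchanged.

If the axion fluctuations are large, overclosure can therefore be avoided only by giving up one of (a)–(c). The string phase could produce axion strings on which the walls end, or the potential could break the periodicity. A bias with a longer period does not violate (c), since our bounds then apply with $\theta$, $\delta$ and $\sigma$ referred to the full period. Without such new ingredients, QCD axion dark matter from string cosmology requires fluctuations that are not large on the horizon scale at late times, as happens for a blue spectrum.
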